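\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{An optimal quantum algorithm for the shifted sphere problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The {\em shifted sphere problem} asks for the radius of a Hamming sphere in $\{0,1\}^n$, given uniform superpositions over unknown translates of it. Montanaro solved it using $O(n^6)$ states for even $n$ and $O(n^4)$ states for odd $n$. We show that $(1+o(1))\ln n/(1-\ln 2)$ states are necessary and sufficient, and attain this number with an algorithm whose running time is nearly linear in $n$. The result extends to $\Z_q^n$ for every $q$, with $n/\sqrt q$ in place of $n$. We also show that the black-box version of the binary problem has classical query complexity $\Theta(n)$, whereas $O(\log n)$ quantum queries suffice.
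\end{abstract}

\section{Introduction}

Many of the large speed-ups known for quantum computers come from one mechanism. The Fourier transform over an abelian group turns an unknown translation into a phase, and so exposes the shape of the set that was translated. When that set is a subgroup, one obtains the algorithms of Simon \cite{simon} and Shor \cite{shor}.

Childs, Schulman and Vazirani \cite{csv} proposed applying this mechanism to nonlinear sets, under the name of {\em shifted subset problems}. They studied the spheres $\sum_i y_i^2=r$ in $\F_q^n$, with $n$ fixed and $q$ large. For odd $n$, they showed that $\mathrm{polylog}(q)$ states determine $r$, and that one bit of $r$ can be found efficiently. Montanaro \cite{montanaro} took up the opposite regime of the boolean cube, where the main example is the Hamming sphere. This paper is about his problem, which we state for a general alphabet.

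\begin{figure}[h]
\noindent \framebox{
\begin{minipage}{0.95\textwidth}
{\sc Shifted Sphere Problem}. Let $S_r\subseteq\Z_q^n$ be the set of strings with exactly $r$ non-zero entries. The radius satisfies $0\le r\le n/2$ if $q=2$, and $0\le r\le n$ if $q\ge3$. Find $r$ from states
\[ \ket{S_r+v}=\frac{1}{\sqrt{|S_r|}}\sum_{y\in S_r}\ket{y+v}, \]
each of which has its own unknown shift $v\in\Z_q^n$.
\end{minipage}
}
\end{figure}

The algorithm of \cite{montanaro}, for $q=2$, uses $O(n^6)$ states when $n$ is even and $O(n^4)$ when $n$ is odd. For even $n$, a simpler one finds the parity of $r$ from $O(n)$ states. That paper asks for more efficient algorithms, and records the question, due to Childs, of whether its results extend to $\Z_q^n$ for constant $q$. We know of no later progress on either question. (The more recent work of Li and Li \cite{lili} concerns a different task, that of finding the fixed centre of a quadratic sphere of known radius.)

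Our main result determines the number of states required, including the leading constant. As $n/\sqrt q\to\infty$, it is
\[ (1+o(1))\,\frac{\ln(n/\sqrt q)}{1-\ln2}, \]
or about $2.26\log_2n$ for any fixed alphabet. Slightly above this threshold, our algorithm finds every radius with probability tending to 1, and for fixed $q$ it takes time $n\,\mathrm{polylog}(n)$. Slightly below the threshold, the worst-case success probability of any algorithm tends to 0, even if it measures all the states jointly. This settles both questions for spheres.

As in \cite{montanaro}, the only quantum operation we use is Fourier sampling \cite{bv}. The saving comes from using all of the outcomes, instead of estimating the probabilities of a few. The Hamming weight of an outcome follows an arcsine law multiplied by interference fringes $1-\cos\phi_r$. We prove that the fringes of nearby radii, even adjacent ones, are asymptotically uncorrelated, and that each sample contributes $1-\ln2$ nats towards telling them apart.

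Several ingredients have precedents. Ettinger and H{\o}yer \cite{eh} identified cosine fringes from logarithmically many samples in their work on the dihedral hidden subgroup problem. The oscillatory asymptotics of Krawtchouk polynomials, or equivalently of Wigner's rotation matrices, are well studied \cite{braun,ismail,liwong,dominici}. We need a version that is uniform in $r$ and $q$, and derive it by the standard method of Pr\"ufer variables (see \cite{kls}). The constant $1-\ln2$ is familiar from the entropy of orthogonal polynomials \cite{admy,mnp}. Our passage from information to error probability follows the channel coding arguments of Shannon \cite{shannon} and Wolfowitz \cite{wolfowitz}.

The improvement also matters for the comparison with classical computation. An exponential classical lower bound is sketched in \cite{montanaro} for a black-box version of the problem. We observe that, for spheres, $O(n)$ classical queries in fact suffice, and we prove that this is optimal. An exponential separation in query complexity nevertheless holds, because the quantum cost is now logarithmic.

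Section \ref{sec:algorithm} reduces the problem to a classical inference problem, and Section \ref{sec:spheres} proves the upper and lower bounds. Section \ref{sec:blackbox} treats the black-box version, and Section \ref{sec:conclusion} lists some open questions. Three technical lemmas are proved in the appendices.


\section{The quantum algorithm}
\label{sec:algorithm}

Let $U$ be the Fourier transform over $\Z_q^n$, which acts separately on the $n$ coordinates, and write $|z|$ for the Hamming weight of $z$. The sum $\sum_{y\in S_r}e^{2\pi i\,y\cdot z/q}$ is real and depends only on $|z|$. It is the {\em Krawtchouk polynomial} $K_r(|z|)$ \cite[Ch.~5]{ms}. Thus
\[ U\ket{S_r+v}=\frac{1}{\sqrt{q^n|S_r|}}\sum_{z\in\Z_q^n}e^{2\pi i\,v\cdot z/q}K_r(|z|)\ket z. \]
We apply $U$ to each state, measure, and keep only the weight $x=|z|$. Whatever the shifts are, this gives independent samples from the distribution
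\[ \pi_r(x)=\psi_r(x)^2,\qquad \psi_r(x)=\langle S_x|U|S_r\rangle=\sqrt{\frac{|S_x|}{q^n|S_r|}}\,K_r(x),\qquad 0\le x\le n. \]

Nothing is lost by doing so, for the reason noted in \cite{csv}. If $v$ is uniformly random, the resulting mixed state is diagonal in the Fourier basis. It can be prepared from one sample $x$ of $\pi_r$, without knowing $r$, by applying $U^{-1}$ to a random string of weight $x$. So, when the shifts are independent and uniform, any quantum algorithm using at most $k$ states can be simulated by a randomised function of $k$ samples from $\pi_r$.


\section{Shifted spheres}
\label{sec:spheres}

Put $N=n/\sqrt q$ and $I=1-\ln2$. Our aim is the following theorem.

\begin{thm}
\label{thm:main}
For every $\epsilon\in(0,1)$ there is an $N_0$ such that the following hold for all $n$ and $q\ge2$ with $N\ge N_0$.
\begin{enumerate}
\item[(a)] There is an algorithm which uses at most $(1+\epsilon)(\ln N)/I$ states and, for every radius and all shifts, is correct with probability at least $1-\epsilon$. It performs $O(n\log N)$ Fourier transforms over $\Z_q$, and $O(n\log N)$ arithmetic operations on numbers of $O(\log(nq))$ bits.
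\item[(b)] Any algorithm which uses at most $(1-\epsilon)(\ln N)/I$ states is, for some radius and some shifts, correct with probability at most $\epsilon$.
\end{enumerate}
\end{thm}

\subsection{Preliminaries}

Define
\[ \gamma=1-\frac2q,\qquad \eta=\sqrt{1-\gamma^2}=\frac{2\sqrt{q-1}}{q},\qquad a_s=\sqrt{s(n+1-s)}, \]
and, for each radius $r$,
\[ m_r=\frac n2-r,\qquad \rho_r^2=(r+\half)(n-r+\half)=\frac{(n+1)^2}{4}-m_r^2, \]
\[ \mu_r=\frac n2+\gamma m_r,\qquad \sigma_r=\eta\rho_r,\qquad u_r(x)=\frac{x-\mu_r}{\sigma_r}. \]
We will see that $\mu_r$ is the centre of $\pi_r$ and $\sigma_r$ is its half-width. The definitions give
\begin{equation}
\label{eqn:basic}
\sigma_r\le 2N,\qquad \rho_r^2\ge\frac{n+1}4,\qquad |a_s^2-\rho_r^2|\le(n+1)\,|s-r-\half|.
\end{equation}

The matrix $(\psi_r(x))_{r,x=0}^n$ is symmetric and orthogonal, because $U$ is a symmetric unitary that preserves the span of the states $\ket{S_r}$. The Krawtchouk polynomials satisfy \cite[Ch.~5, \S7]{ms}
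\[ (r+1)K_{r+1}(x)=\big((q-1)(n-r)+r-qx\big)K_r(x)-(q-1)(n-r+1)K_{r-1}(x). \]
As $|S_r|=\binom nr(q-1)^r$, this is the same as
\begin{equation}
\label{eqn:rec}
x\,\psi_r(x)=\mu_r\psi_r(x)-\frac\eta2\big(a_r\psi_{r-1}(x)+a_{r+1}\psi_{r+1}(x)\big).
\end{equation}
Let $M$ be the symmetric tridiagonal matrix, indexed by $0,\dots,n$, with $M_{rr}=\mu_r$ and $M_{r-1,r}=-\eta a_r/2$. By (\ref{eqn:rec}), $M$ is multiplication by $x$ written in the orthonormal basis $\{\psi_r\}$. Hence, for any function $f$,
\begin{equation}
\label{eqn:spectral}
\sum_x\pi_r(x)f(x)=f(M)_{rr}.
\end{equation}
In particular, $\pi_r$ has mean $\mu_r$, and its variance $V_r$ and fourth central moment satisfy
\begin{equation}
\label{eqn:moments}
V_r=\frac{\eta^2}{4}(a_r^2+a_{r+1}^2)=\frac{\sigma_r^2}{2}-\frac{\eta^2}{8},\qquad \E(x-\mu_r)^4=O\big(\sigma_r^2(1+\sigma_r)^2\big).
\end{equation}
Indeed, the fourth moment is the squared norm of column $r$ of $(M-\mu_r)^2$. Column $r$ of $M-\mu_r$ has norm at most $\sigma_r$ and is supported on $r\pm1$, while columns $r\pm1$ have norm $O(1+\sigma_r)$ by (\ref{eqn:basic}).

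From now on, limits and $o(\cdot)$ terms refer to an arbitrary sequence of instances, along which $n$, $q$ and the radii may all vary. We call
\begin{itemize}
\item a radius $r$ {\em regular} if $\sigma_r\to\infty$ and $m_r/\rho_r^2\to0$;
\item two distinct radii $r,s$ {\em close} if $\sigma_s/\sigma_r\to1$ and $(r-s)/\sigma_r\to0$;
\item a radius $r$ {\em equatorial} if $q=2$ and $r=n/2$.
\end{itemize}
Close radii are regular. First, $|r-s|\ge1$ forces $\rho_r\ge\sigma_r\to\infty$. Second, $|m_r-m_s|=o(\rho_r^2)$ and $|m_r+m_s|\le|m_r^2-m_s^2|=|\rho_r^2-\rho_s^2|=o(\rho_r^2)$.

For a fixed $\tau\in(0,1)$, define a window, an arcsine weight and an average by
\[ W_r=\{x\in\Z:|u_r(x)|\le\cos(\pi\tau/2)\},\qquad \nu_r(x)=\frac{1}{\pi\sigma_r\sqrt{1-u_r(x)^2}}, \]
\[ \avg f_r=\sum_{x\in W_r}\nu_r(x)f(x). \]
If $\sigma_r\to\infty$, then $\avg1_r$ is a Riemann sum converging to $1-\tau$. The next lemma describes the fringes.

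\begin{lem}
\label{lem:fringes}
There are real phases $\phi_r(x)$, not depending on $\tau$, such that the following hold for each fixed $\tau$.
\begin{enumerate}
\item[(a)] If $r$ is regular, then $\avg{e^{i\phi_r}}_r=o(1)$ and, uniformly on $W_r$,
\[ \pi_r(x)=\nu_r(x)\big(1-\cos\phi_r(x)+o(1)\big). \]
Also, eventually $\sigma_r\pi_r(x)\le1/(1-u_r(x+\half)^2)$ for all $x$ with $|u_r(x+\half)|<1$.
\item[(b)] If $r$ is regular and not equatorial, then $|\avg{e^{i\ell\phi_r}}_r|\le\tau+o(1)$ for each fixed integer $\ell\ge1$.
\item[(c)] If $r$ and $s$ are close, then $|\avg{e^{i(\phi_r\pm\phi_s)}}_r|\le\tau+o(1)$ for both signs.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix \ref{app:fringes}.
\end{proof}

Both halves of Theorem \ref{thm:main} use a softened copy of the fringes. For a fixed $\beta\in(0,1)$, set
\[ h_r(x)=1-\frac{2\beta}{1+\beta^2}\cos\phi_r(x)\quad(x\in W_r),\qquad h_r(x)=1\quad(x\notin W_r). \]
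Then $h_r\le2$, and $|\ln h_r|$ is bounded in terms of $\beta$. Let $I_\beta=\beta-\ln(1+\beta^2)$, which tends to $I$ as $\beta\to1$.

\begin{cor}
\label{cor:test}
If $r$ is regular and not equatorial, then $\pi_r(W_r)=1-\tau+o(1)$ and
\begin{equation}
\label{eqn:info}
\Big|\sum_x\pi_r(x)\ln h_r(x)-I_\beta\Big|\le C_\beta\tau+o(1),
\end{equation}
where $C_\beta$ depends only on $\beta$. If $r$ and $s$ are close, then
\begin{equation}
\label{eqn:cross}
\Big|\sum_{x\in W_r}\pi_s(x)\cos\phi_r(x)\Big|\le\tau+o(1),\quad\mbox{and so}\quad\sum_x\pi_s(x)h_r(x)\le1+\tau+o(1).
\end{equation}
\end{cor}

\begin{proof}
The mass of $W_r$ follows from Lemma \ref{lem:fringes}(a), which also shows that the sum in (\ref{eqn:info}) is $\avg{(1-\cos\phi_r)\ln h_r}_r+o(1)$. On the window,
\[ \ln h_r=\ln\frac{|1-\beta e^{i\phi_r}|^2}{1+\beta^2}=-\ln(1+\beta^2)-2\sum_{\ell\ge1}\frac{\beta^\ell}{\ell}\cos\ell\phi_r. \]
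So $(1-\cos\phi_r)\ln h_r$ is an absolutely convergent Fourier series in $\phi_r$ with constant term $I_\beta$. Applying Lemma \ref{lem:fringes}(b) to the other terms gives (\ref{eqn:info}).

If $r$ and $s$ are close, then $u_s=u_r+o(1)$ on $W_r$, since $|\mu_r-\mu_s|\le|r-s|$. Thus $\nu_s=(1+o(1))\nu_r$ there, and $W_r$ eventually lies in the window of $s$ with parameter $\tau/2$. By Lemma \ref{lem:fringes}(a), the first sum in (\ref{eqn:cross}) is
\[ \avg{\cos\phi_r}_r-\half\avg{\cos(\phi_r+\phi_s)}_r-\half\avg{\cos(\phi_r-\phi_s)}_r+o(1), \]
and parts (a) and (c) of the lemma bound these terms.
\end{proof}


\subsection{A near-linear-time quantum algorithm}

The algorithm first spends a few samples on making a shortlist of mutually close radii. Given $j$ samples $x_1,\dots,x_j$, let $\hat\mu=\frac1j\sum_ix_i$ and $\hat V=\frac1j\sum_i(x_i-\hat\mu)^2$. The shortlist $\mathcal L$ consists of the permitted radii $s$ such that
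\[ |\hat\mu-\mu_s|\le j^{-1/4}\sigma_s\qquad\mbox{and}\qquad|\hat V-V_s|\le j^{-1/4}(\sigma_s^2+\sigma_s). \]

\begin{lem}
\label{lem:list}
Suppose $j\to\infty$. If the samples come from $\pi_r$, then $r\in\mathcal L$ with probability $1-o(1)$. Whatever the samples are, any two distinct members of $\mathcal L$ are close.
\end{lem}

\begin{proof}
We have $\E(\hat\mu-\mu_r)^2=V_r/j$ and $\hat V=\frac1j\sum_i(x_i-\mu_r)^2-(\hat\mu-\mu_r)^2$. So (\ref{eqn:moments}) gives $\E|\hat V-V_r|=O(j^{-1/2}(\sigma_r^2+\sigma_r))$, and the first claim follows from Markov's inequality.

Now let $r\ne s$ be any members of $\mathcal L$, and put $\sigma=\max(\sigma_r,\sigma_s)$. If $q\ge3$, then $\gamma\ge1/3$, so
\[ 1\le|r-s|\le3|\mu_r-\mu_s|\le6j^{-1/4}\sigma. \]
In particular $\sigma\ge1/6$, which also holds for $q=2$ by (\ref{eqn:basic}). For every $q$ it follows that
\[ |\sigma_r^2-\sigma_s^2|=2|V_r-V_s|\le4j^{-1/4}(\sigma^2+\sigma)=o(\sigma^2). \]
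It remains to bound $|r-s|$ when $q=2$. In that case $m_r,m_s\ge0$, so $(r-s)^2\le|m_r^2-m_s^2|=|\sigma_r^2-\sigma_s^2|=o(\sigma^2)$.
\end{proof}

We then choose from the shortlist by maximum likelihood. The integers $K_s(x)$ can have $\Omega(n)$ bits, so to stay within nearly linear time we use approximate likelihoods.

\begin{lem}
\label{lem:compute}
Given $x$, one can deterministically compute numbers $\tilde\pi_s(x)$, for all $0\le s\le n$ together, such that
\[ \pi_s(x)\le\tilde\pi_s(x)\le\pi_s(x)+n^{-2}, \]
using $O(n)$ arithmetic operations on numbers of $O(\log(nq))$ bits.
\end{lem}

\begin{proof}
See Appendix \ref{app:compute}.
\end{proof}

Let $j=\lceil(\ln N)^{1/8}\rceil^4$ and $k=\lceil(1+\epsilon/2)(\ln N)/I\rceil$. The algorithm is as follows.
\begin{enumerate}
\item Take $j$ samples. If $q=2$, $n$ is even and every sample is even, output $n/2$. Otherwise form the shortlist $\mathcal L$.
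\item Take $k$ fresh samples $x_1,\dots,x_k$. For each $s\in\mathcal L$, compute $L_s=\prod_i\tilde\pi_s(x_i)$ in floating point, to within a factor of $\sqrt2$. Output an $s$ with the largest computed value, or 0 if $\mathcal L$ is empty.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The bounds on resources follow from $j=o(\ln N)$ and Lemma \ref{lem:compute}. It suffices to show that the error probability tends to 0 along every sequence of instances with $N\to\infty$.

For $q=2$ we have $\psi_{n-r}(x)=(-1)^x\psi_r(x)$, so $\sum_x(-1)^x\pi_r(x)$ is 1 if $r=n/2$ and is 0 otherwise. The parity test therefore always recognises the equatorial radius, and misfires on any other radius with probability $2^{-j}$. Assume from now on that $r$ is not equatorial. By Lemma \ref{lem:list}, $r\in\mathcal L$ with probability $1-o(1)$.

Let $\mathcal C$ be the set of all $s\ne r$ that share a shortlist with $r$ for some values of the first $j$ samples. If $\mathcal C$ is empty there is nothing more to prove, so assume it is not. However we pick an $s\in\mathcal C$ in each instance, $r$ and $s$ are close. Thus $r$ is regular, and picking the worst $s$ shows both that (\ref{eqn:cross}) holds uniformly over $\mathcal C$ and that $|\mathcal C|=o(\sigma_r)=O(N)$.

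Fix $\alpha>0$ with $(1+\epsilon/2)(I-3\alpha)>I$. By Corollary \ref{cor:test} and Lemma \ref{lem:compute}, we can fix $\beta$ and then $\tau$ so that eventually
\[ \sum_x\pi_r(x)\ln h_r(x)\ge I-\alpha,\qquad\sum_x\tilde\pi_s(x)h_r(x)\le e^\alpha\quad(s\in\mathcal C). \]
Let $G$ be the event that $\prod_ih_r(x_i)\ge e^{k(I-2\alpha)}$. As $\ln h_r$ is bounded, Chebyshev's inequality gives $\Pr[G]\to1$. If $G$ occurs and $s$ is preferred to $r$, then
\[ \prod_i\pi_r(x_i)\le L_r\le2L_s\le2e^{-k(I-2\alpha)}\prod_i\tilde\pi_s(x_i)h_r(x_i). \]
Summing over all such $(x_1,\dots,x_k)$ shows that this has probability at most $2e^{-k(I-3\alpha)}$. A union bound over $\mathcal C$ gives $O(Ne^{-k(I-3\alpha)})$, which tends to 0 by the choice of $\alpha$.
\end{proof}

The same estimates give a bound that holds for all parameters and any error probability.

\begin{thm}
\label{thm:distance}
There is an absolute constant $c>0$ such that $\|\pi_r-\pi_s\|_1\ge c$ for all $n$, $q$ and distinct permitted radii $r,s$. Hence, for $0<\delta\le1/2$, the radius can be found with error probability at most $\delta$ from $O(\log(n/\delta))$ states.
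\end{thm}

\begin{proof}
Suppose that $\|\pi_r-\pi_s\|_1\to0$ along some sequence, and choose $j\to\infty$ with $j\|\pi_r-\pi_s\|_1\to0$. By Lemma \ref{lem:list}, a shortlist made from $j$ samples of $\pi_r$ contains both $r$ and $s$ with probability $1-o(1)$, so they are close. We may assume that $r$ is not equatorial. Lemma \ref{lem:fringes} then gives
\[ \sum_{x\in W_r}\pi_r(x)\cos\phi_r(x)=\avg{\cos\phi_r-\half-\half\cos2\phi_r}_r+o(1)\le-\half+\tau+o(1). \]
Together with (\ref{eqn:cross}), this implies $\|\pi_r-\pi_s\|_1\ge\half-2\tau-o(1)$, a contradiction for $\tau=1/8$.

It follows that $\sum_x\sqrt{\pi_r(x)\pi_s(x)}\le(1-c^2/4)^{1/2}$. Exact maximum likelihood on $k$ samples therefore errs with probability at most $n(1-c^2/4)^{k/2}$.
\end{proof}


\subsection{A matching lower bound}

For the converse, we must rule out the possibility that the rare samples outside the window carry a great deal of information. Write $\ln^+t=\ln\max(t,1)$.

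\begin{lem}
\label{lem:edge}
If $N\to\infty$ and $r/n\to1/4$, then $\sum_x\pi_r(x)\big(\ln^+(\sigma_r\pi_r(x))\big)^2=O(1)$.
\end{lem}

\begin{proof}
See Appendix \ref{app:edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Consider a sequence with $N\to\infty$. Choose the shifts independently and uniformly, and choose $r$ uniformly from
\[ R=\{r:|r-n/4|\le N/\ln N\}. \]
By Section \ref{sec:algorithm}, we may suppose that the algorithm receives $k=\lfloor(1-\epsilon)(\ln N)/I\rfloor$ samples from $\pi_r$. We show that its average success probability tends to 0.

For $r\in R$ we have $\rho_r=(\sqrt3/4+o(1))n$ and $\sigma_r=\Theta(N)$. So these radii are regular, non-equatorial and mutually close, and as before our estimates are uniform over them. Fix $\alpha\in(0,1)$ with $(1-\epsilon)(I+3\alpha)<I$, and define
\[ \bar\nu(x)=\max_{r\in R}\left(\nu_r(x)\mathbf 1_{W_r}(x)+\frac{\alpha}{\pi\sigma_r(1+u_r(x)^2)}\right). \]
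For $r,s\in R$ we have $\sigma_s=(1+o(1))\sigma_r$ and $u_s=(1+o(1))u_r+o(1)$. Comparing with integrals, $\sum_x\bar\nu(x)\le1-\tau+\alpha+o(1)$, which is eventually at most $e^\alpha$.

By Lemma \ref{lem:fringes}(a), on $W_r$ we eventually have
\[ \frac{\pi_r}{\nu_r}\le\frac{1+\beta^2}{2\beta}-\cos\phi_r=\frac{1+\beta^2}{2\beta}\,h_r. \]
Hence $\pi_r(x)\le e^{Y_r(x)}\bar\nu(x)$ for all $x$, where
\[ Y_r=\ln\frac{1+\beta^2}{2\beta}+\ln h_r+(1-\mathbf 1_{W_r})Z_r,\qquad Z_r=\ln\frac\pi\alpha+\ln^+(\sigma_r\pi_r)+\ln(1+u_r^2). \]
Under $\pi_r$, Lemma \ref{lem:edge} and (\ref{eqn:moments}) bound $\E Z_r^2$ by a constant $C_\alpha^2$ that does not depend on $\beta$ or $\tau$. So $Y_r$ has bounded variance, and Corollary \ref{cor:test} and the Cauchy--Schwarz inequality give
\[ \E Y_r\le\beta-\ln(2\beta)+C_\beta\tau+C_\alpha\sqrt\tau+o(1). \]
Fix $\beta$ and then $\tau$ so that this is eventually at most $I+\alpha$. By Chebyshev's inequality, with probability $1-o(1)$ the samples satisfy
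\[ \prod_i\pi_r(x_i)\le e^{k(I+2\alpha)}\prod_i\bar\nu(x_i). \]
Let $P(r\,|\,\mathbf x)$ be the probability that the algorithm outputs $r$ on the samples $\mathbf x$. Its success probability is at most
\[ o(1)+\frac{e^{k(I+2\alpha)}}{|R|}\sum_{\mathbf x}\prod_i\bar\nu(x_i)\sum_{r\in R}P(r\,|\,\mathbf x)\le o(1)+\frac{e^{k(I+3\alpha)}\ln N}{N}=o(1).\qedhere \]
\end{proof}


\section{Black-box formulation of the shifted sphere problem}
\label{sec:blackbox}

In this section $q=2$. The black-box problem of \cite[Section 5]{montanaro} hides $S_r$ behind three oracles.
\begin{itemize}
\item The colouring oracle $\mathsf c$ gives each $w\in\{0,1\}^{2n}$ a colour. The colours in use are arbitrary elements of $[2^{2n}]$. Each is used $|S_r|$ times, except that one {\em short} colour may be used less often.
\item Each colour $a$ has a hidden centre $v_a$. The shifting oracle $\mathsf s(\cdot,a)$ maps the strings of colour $a$ bijectively to $S_r+v_a$ (injectively, if $a$ is short).
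\item The uncolouring oracle $\mathsf c^{-1}(a,\cdot)$ inverts this map.
\end{itemize}
The last two oracles behave arbitrarily on other arguments. One quantum query to each oracle prepares a state $\ket{S_r+v_a}$, except with probability at most $2^{-n}$.

The exponential classical lower bound sketched in \cite{montanaro} rests on the difficulty of finding two strings of the same colour by querying $\mathsf c$. It does not account for queries to $\mathsf c^{-1}$, which for spheres make this easy. The correct statement is as follows.

\begin{thm}
With these oracles, the bounded-error query complexity of finding $r$ is $\Theta(n)$ for classical algorithms and $O(\log n)$ for quantum algorithms.
\end{thm}

\begin{proof}
The quantum bound follows from Theorem \ref{thm:main}(a).

For the classical upper bound, pick $w_0$ at random, and let $a=\mathsf c(w_0)$ and $y_0=\mathsf s(w_0,a)$. With probability at least $1-2^{-n}$, $a$ is not short. We can then test whether any $y$ lies in $S_r+v_a$, by computing $w=\mathsf c^{-1}(a,y)$ and checking that $\mathsf c(w)=a$ and $\mathsf s(w,a)=y$. Let $e_i$ be the $i$'th unit vector. For $i\ge2$, the point $y_0+e_1+e_i$ passes the test exactly when bits 1 and $i$ of $y_0+v_a$ differ. The number of such $i$ is $r$ or $n-r$, so $3n$ queries determine $r$.

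For the lower bound, we distinguish $r=0$ from $r=1$ on random instances. Choose the set of colours, the short colour if there is one, and the centres uniformly at random. For the short colour, use a fixed subset of $S_r$. This defines $2^{2n}$ valid pairs $(a,y)$, and we match them with the strings $w$ by a uniformly random bijection. Let the oracles return zero on invalid arguments. Each oracle query can be simulated by one {\em forward} query $w\mapsto(a,y)$, or by one {\em backward} query $(a,y)\mapsto w$ which returns $\bot$ on an invalid pair.

Consider a deterministic algorithm making $T\le n/10$ such queries, none of which has an answer it already knows. Call a backward answer {\em informative} if it is not $\bot$, and a forward answer informative if its colour is short or has appeared before. Condition on a history with no informative answers, and on the colours in use. The centres are then independent, and each is uniform over the values consistent with the history. There are three possibilities for the next query.
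\begin{itemize}
\item A forward query returns a uniformly random valid pair not yet revealed. It is informative with probability at most $n(T+1)/(2^{2n}-T)$.
\item A backward query on a colour that no forward query has returned is informative with probability at most $n/(2^n-nT)$, as each query is valid for at most $n$ centres.
\item Suppose a forward query has returned $(a,y_0)$, and the query is $(a,y)$ with $y\ne y_0$. If $r=0$, the answer is $\bot$. If $r=1$, the centre is $y_0+e_i$ for some $i$, and each such query is valid for at most two values of $i$. So it is informative with probability at most $2/(n-2T)$.
\end{itemize}
An informative answer therefore occurs with probability $o(1)$ if $r=0$, and at most $1/4+o(1)$ if $r=1$. Given only the history, an uninformative forward answer is by symmetry uniform over the pairs with a new colour, for either radius. The two distributions of transcripts are thus within total variation distance $1/4+o(1)$. Error probability $1/3$ would require distance at least $1/3$.
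\end{proof}


\section{Conclusion}
\label{sec:conclusion}

The shifted sphere problem has a sharp threshold at $\ln(n/\sqrt q)/(1-\ln2)$ states, and Fourier sampling reaches it with nearly linear postprocessing. Our arguments are asymptotic, and we have not estimated $N_0$ in Theorem \ref{thm:main} or $c$ in Theorem \ref{thm:distance}. It would be good to know the second-order term of the threshold.

Our lower bound concerns algorithms that are handed states. We do not know whether coherent use of the oracles of Section \ref{sec:blackbox} allows $o(\log n)$ queries.

Finally, Hamming balls $B_r$ behave differently from spheres. For $q=2$ and $r=\lfloor n/2\rfloor$ we have $|\langle B_{r-1}|B_r\rangle|^2=|B_{r-1}|/|B_r|=1-O(n^{-1/2})$, so $\Omega(\sqrt n)$ states are needed to find the radius of a ball even with no shifts. We leave open whether this is the right order for shifted balls with $r\le n/2$.


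\appendix

\section*{Appendices}

\section{Proof of Lemma \ref{lem:fringes}}
\label{app:fringes}

We drop the subscript $r$ where possible, and put $u_0=\cos(\pi\tau/2)$. Implied constants may depend on $\tau$, and estimates are uniform over the window $W$. We pass to subsequences freely. This is legitimate because a failure of any claim would persist along some subsequence and all of its further subsequences.

\subsection{Oscillating sums}

\begin{lem}
\label{lem:osc}
Let $F$ and $g$ be fixed continuous real functions on $[-u_0,u_0]$. Suppose that real numbers $\Theta_x$ satisfy
\[ \Theta_{x+1}-\Theta_x\equiv\delta\,\big(F(u(x))+o(1)\big)\pmod{2\pi} \]
on $W$, where $\sigma|\delta|\to\infty$. Assume that either (i) $\delta=1$ and $F(u)\in2\pi\Z$ for only finitely many $u$, or (ii) $\delta\to0$ and $F$ has no zeros. Then $\sum_{x\in J}g(u(x))e^{i\Theta_x}=o(\sigma)$, uniformly over intervals $J\subseteq W$.
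\end{lem}

\begin{proof}
Fix a positive integer $H$. Cut $J$ into blocks of length $B=\lceil H/|\delta|\rceil=o(\sigma)$, discarding a remainder of fewer than $B$ points. On a block starting at $x$, $u$ changes by $o(1)$, so $\Theta_{x+t}\equiv\Theta_x+t\delta F(u(x))+o(1)$ for $0\le t<B$. Summing a geometric series, the mean of the summand over this block has modulus at most
\[ \|g\|_\infty\min\left(1,\frac{1}{B\,|\sin(\delta F(u(x))/2)|}\right)+o(1). \]
In case (ii), the whole sum divided by $\sigma$ is therefore $O(1/H)+o(1)$. In case (i), its modulus is at most $\|g\|_\infty\int\min(1,1/(H|\sin(F(u)/2)|))\,du+o(1)$. Now let $H\to\infty$, using dominated convergence in case (i).
\end{proof}

Adjacent radii give phase differences that turn only a bounded number of times. These still cancel, because over the full range $-1<u<1$ the number of turns is an integer.

\begin{lem}
\label{lem:turns}
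Suppose that $d=o(\sigma)$ is a non-zero integer and that, on $W$,
\[ \Theta_{x+1}-\Theta_x\equiv\frac{2d}{\sigma}\cdot\frac{1+o(1)}{\sqrt{1-u(x)^2}}\pmod{2\pi}. \]
Then $|\avg{e^{i\Theta}}|\le\tau+o(1)$.
\end{lem}

\begin{proof}
If $|d|\to\infty$, apply Lemma \ref{lem:osc}(ii). Otherwise we may take $d$ constant, and then $\Theta_x\equiv\Theta^*+2d\arcsin u(x)+o(1)$ with $\Theta^*$ independent of $x$. Substituting $t=\arcsin u$,
\[ |\avg{e^{i\Theta}}|\to\frac1\pi\left|\int_{|t|\le(1-\tau)\pi/2}e^{2idt}\,dt\right|\le\tau, \]
since the integral over $|t|\le\pi/2$ vanishes.
\end{proof}

\subsection{The local frequency}

By the symmetry $\psi_r(x)=\psi_x(r)$, the recurrence (\ref{eqn:rec}) can also be read as
\begin{equation}
\label{eqn:recx}
a_x\psi(x-1)+a_{x+1}\psi(x+1)=2b(x)\psi(x),
\end{equation}
where
\[ b(t)=\frac{m-\gamma(t-n/2)}{\eta}=\eta m-\gamma\rho\,u(t). \]
For real $t$ with $|u(t)|<1$, let $p(t)=\rho\sqrt{1-u(t)^2}$. Since $t-n/2=\gamma m+\eta\rho u$ and $\gamma^2+\eta^2=1$, we have $b^2+p^2+(t-n/2)^2=m^2+\rho^2=(n+1)^2/4$. That is,
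\begin{equation}
\label{eqn:circle}
b(t)^2+p(t)^2=(t+\half)(n-t+\half).
\end{equation}
The right-hand side does not depend on $r$, and equals $a_x^2$ at $t=x-\half$. Its positivity shows that $|u(t)|<1$ implies $-\half<t<n+\half$.

Let $\omega(t)\in(0,\pi)$ be the argument of $b(t)+ip(t)$, so that
\begin{equation}
\label{eqn:cot}
\cot\omega=\frac{\kappa-\gamma u}{\sqrt{1-u^2}},\qquad\mbox{where }\kappa=\frac{\eta m}{\rho}.
\end{equation}
Let $r$ be regular. We may assume that $\gamma\to\gamma_*$ and $\kappa\to\kappa_*\in[-\infty,\infty]$. There are three cases.
\begin{enumerate}
\item[(A)] $\kappa_*$ is finite and $(\gamma_*,\kappa_*)\ne(0,0)$. Then $\omega=\omega_*(u)+o(1)$, where $\omega_*$ is analytic and non-constant on $(-1,1)$. So $\omega_*$ takes each value finitely often on $[-u_0,u_0]$.
\item[(B)] $\kappa_*=\pm\infty$. Then $\omega\equiv\kappa^{-1}(\sqrt{1-u^2}+o(1))$ modulo $\pi$. By regularity, $\sigma/|\kappa|=\rho^2/|m|\to\infty$.
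\item[(C)] $\gamma_*=\kappa_*=0$. Then eventually $q=2$, so $\kappa=m/\sigma$ and
\begin{equation}
\label{eqn:caseC}
\omega=\frac\pi2-\frac m\sigma\cdot\frac{1+o(1)}{\sqrt{1-u^2}}.
\end{equation}
\end{enumerate}
This has the following consequence.
\begin{quote}
$(*)$ Fix an integer $\ell\ge1$, which in case (C) must be odd. Then Lemma \ref{lem:osc} applies to any $\Theta$ with $\Theta_{x+1}-\Theta_x=2\ell\omega(x+\half)+O(1/\sigma)$.
\end{quote}
In the three cases we take $(\delta,F)$ to be $(1,2\ell\omega_*)$, $(\kappa^{-1},2\ell\sqrt{1-u^2})$ and $(1,\ell\pi)$, respectively.

\subsection{Part (a)}

For integers $x$ with $|u(x+\half)|<1$, define the Pr\"ufer variable
\[ \zeta_x=a_{x+1}\big(\psi(x+1)-e^{-i\omega(x+1/2)}\psi(x)\big). \]
It is non-zero, since by (\ref{eqn:recx}) $\psi$ cannot vanish at two consecutive points. By (\ref{eqn:circle}),
\begin{align*}
\zeta_x&=a_{x+1}\psi(x+1)-b(x+\half)\psi(x)+ip(x+\half)\psi(x),\\
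e^{i\omega(x-1/2)}\zeta_{x-1}&=b(x-\half)\psi(x)-a_x\psi(x-1)+ip(x-\half)\psi(x).
\end{align*}
The two real parts are equal, by (\ref{eqn:recx}) and because $b$ is affine. So $\zeta_x$ is obtained from $\zeta_{x-1}$ by rotating through $\omega(x-\half)$ and then multiplying the imaginary part by $p(x+\half)/p(x-\half)$. This factor is at least 1 for $x\le\mu$, and at most 1 for $x>\mu$. Hence $|\zeta_x|$ is largest at $x_0=\lfloor\mu\rfloor$. Setting $A=\pi\sigma|\zeta_{x_0}|^2/(2\rho^2)$, we get
\begin{equation}
\label{eqn:pointwise}
\sigma\pi_r(x)=\frac{\sigma(\im\zeta_x)^2}{p(x+\half)^2}\le\frac{2A}{\pi\,(1-u(x+\half)^2)}.
\end{equation}

Write $\zeta_x=|\zeta_x|e^{i\theta_x}$. For $x\in W$ and $u=u(x)$, put
\[ \chi_x=\frac{p(x-\half)}{p(x+\half)}-1=\frac{u}{\sigma(1-u^2)}+O(\sigma^{-2}). \]
The step just described is
\[ e^{i\omega(x-1/2)}\zeta_{x-1}=\zeta_x+i\chi_x\im\zeta_x=\zeta_x\left(1+\frac{\chi_x}{2}(1-e^{-2i\theta_x})\right). \]
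Taking logarithms, with the appropriate branches,
\begin{equation}
\label{eqn:log}
\ln\zeta_x-\ln\zeta_{x-1}=i\omega(x-\half)-\frac{u}{2\sigma(1-u^2)}\big(1-e^{-2i\theta_x}\big)+O(\sigma^{-2}).
\end{equation}
In particular $\theta_x-\theta_{x-1}=\omega(x-\half)+O(1/\sigma)$. By $(*)$ with $\ell=1$, the terms of (\ref{eqn:log}) containing $e^{-2i\theta_x}$ sum to $o(1)$ over any interval in $W$.

We now define the phases, for $|u(x)|<1$, by
\[ \phi(x_0)=2\theta_{x_0},\qquad\phi(x+1)-\phi(x)=2\omega(x+\half). \]
(When $\sigma<2$ they play no role, and we set them to 0.) Summing (\ref{eqn:log}) from $x_0$ gives
\[ \zeta_x=|\zeta_{x_0}|\,(1-u^2)^{1/4}\,e^{i\phi(x)/2}\,(1+o(1)). \]
Substituting this into the equality in (\ref{eqn:pointwise}),
\begin{equation}
\label{eqn:shape}
\pi_r(x)=A\,\nu(x)\big(1-\cos\phi(x)+o(1)\big)\qquad(x\in W).
\end{equation}
By $(*)$ again, $\avg{g(u)e^{i\phi}}=o(1)$ for every fixed continuous $g$.

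It remains to show that $A\to1$. Note that $A$ does not depend on $\tau$. Summing (\ref{eqn:shape}) gives $1\ge A(1-\tau+o(1))$, so letting $\tau\to0$ shows that $\limsup A\le1$. In the other direction, $\E u^2\le\half$ by (\ref{eqn:moments}), while $1-u^2\le1-u_0^2$ outside $W$. Therefore
\[ \frac12\le\E(1-u^2)\le A\left(\frac1\pi\int_{-1}^1\sqrt{1-u^2}\,du+o(1)\right)+1-u_0^2=\frac A2+1-u_0^2+o(1). \]
Letting $\tau\to0$ gives $\liminf A\ge1$. Part (a) now follows from (\ref{eqn:pointwise}) and (\ref{eqn:shape}).

\subsection{Parts (b) and (c)}

Part (b) follows from $(*)$, except in case (C) with $\ell$ even. There, (\ref{eqn:caseC}) shows that $\ell\phi$ satisfies the hypothesis of Lemma \ref{lem:turns} with $d=-\ell m$. This is an integer because $2m$ is, it is non-zero because $r$ is not equatorial, and it is $o(\sigma)$ because $\kappa\to0$.

For part (c), recall that $u_s=u_r+o(1)$ on $W_r$. By (\ref{eqn:circle}), $b_r+ip_r$ and $b_s+ip_s$ have the same modulus at each point. So
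\[ \tan\frac{\omega_r-\omega_s}{2}=\frac{\cos\omega_s-\cos\omega_r}{\sin\omega_s+\sin\omega_r}=\frac{b_s-b_r}{p_s+p_r}=\frac{r-s}{\eta(p_s+p_r)}=\frac{r-s}{2\sigma}\cdot\frac{1+o(1)}{\sqrt{1-u^2}}. \]
The right-hand side tends to 0, so Lemma \ref{lem:turns} applies to $\phi_r-\phi_s$ with $d=r-s$.

Finally, consider $\phi_r+\phi_s$. From $\kappa_s\rho_s=\kappa_r\rho_r+\eta(r-s)$ we get $\kappa_s=(1+o(1))\kappa_r+o(1)$, so $s$ falls into the same case as $r$. In cases (A) and (B), (\ref{eqn:cot}) shows that Lemma \ref{lem:osc} applies, with $(\delta,F)=(1,4\omega_*)$ and $(\kappa_r^{-1},4\sqrt{1-u^2})$ respectively. In case (C), $m_r$ and $m_s$ are non-negative and distinct, so $m_r+m_s=n-r-s$ is a positive integer, and it is $o(\sigma)$. Adding the two instances of (\ref{eqn:caseC}) shows that Lemma \ref{lem:turns} applies with $d=-(m_r+m_s)$. \qed


\section{Proof of Lemma \ref{lem:compute}}
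\label{app:compute}

Let $\lambda=1/(2n)$ and $Q=M-x-i\lambda$, so that $\|Q^{-1}\|\le1/\lambda$. By (\ref{eqn:spectral}),
\[ \lambda\im(Q^{-1})_{ss}=\sum_y\pi_s(y)\frac{\lambda^2}{(y-x)^2+\lambda^2}\in\big[\pi_s(x),\,\pi_s(x)+\lambda^2\big]. \]
As $Q$ is tridiagonal, the whole diagonal of its inverse can be found by the usual two sweeps of Gaussian elimination. Put $f_0=Q_{00}$, $g_n=Q_{nn}$ and
\[ f_t=Q_{tt}-\frac{M_{t-1,t}^2}{f_{t-1}},\qquad g_t=Q_{tt}-\frac{M_{t,t+1}^2}{g_{t+1}}. \]
Taking Schur complements gives $(Q^{-1})_{ss}=1/(f_s+g_s-Q_{ss})$. The inputs to these formulae have rational real and imaginary parts of $O(\log(nq))$ bits.

Round each $f_t$ and $g_t$ as it is computed, with absolute error at most $\lambda^3/8$. By induction, all their imaginary parts are at most $-\lambda/2$, and hence their moduli are $O(n^3)$. So each needs only $O(\log n)$ bits. For each $s$, the rounding errors can be absorbed into the diagonal of $Q$. That is, the computed $1/(f_s+g_s-Q_{ss})$ is exactly $((Q+D)^{-1})_{ss}$ for a diagonal matrix $D$, depending on $s$, with $\|D\|\le\lambda^3/4$. Now
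\[ \|(Q+D)^{-1}-Q^{-1}\|\le\|(Q+D)^{-1}\|\,\|D\|\,\|Q^{-1}\|\le\frac2\lambda\cdot\frac{\lambda^3}4\cdot\frac1\lambda=\frac\lambda2. \]
Allowing for a final rounding, we obtain $\lambda\im(Q^{-1})_{ss}$ to within $\lambda^2$. Adding $\lambda^2$ gives a number between $\pi_s(x)$ and $\pi_s(x)+3\lambda^2\le\pi_s(x)+n^{-2}$. \qed


\section{Proof of Lemma \ref{lem:edge}}
\label{app:edge}

Here $r$ is regular, $\rho=\Theta(n)$ and $\sigma\le n$. Let $\ell$ be an integer with $2\le\ell\le\sqrt\sigma$. By (\ref{eqn:spectral}), $\E u^{2\ell}$ is the $(r,r)$ entry of $((M-\mu)/\sigma)^{2\ell}$. This is a weighted sum over closed walks of length $2\ell$ with steps $0,\pm1$, and such walks stay within distance $\ell$ of $r$. A step 0 has weight at most $\ell/\sigma\le1/\ell$ in modulus. By (\ref{eqn:basic}), a step $\pm1$ has weight of modulus $a_s/(2\rho)\le\half(1+O(\ell/n))\le\half(1+C/\ell)$, for an absolute constant $C$. Hence
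\begin{align*}
\E u^{2\ell}&\le\frac1{2\pi}\int_0^{2\pi}\left(\Big(1+\frac C\ell\Big)\cos t+\frac1\ell\right)^{2\ell}dt\\
&\le\frac{e^{2C+2}}{2\pi}\int_0^{2\pi}e^{-2\ell(1-|\cos t|)}\,dt=O(\ell^{-1/2}).
\end{align*}
As $(1-1/\ell)^\ell\ge1/4$, Markov's inequality gives $\Pr[u^2\ge1-1/\ell]=O(\ell^{-1/2})$.

If instead $u(x)^2<1-1/\ell$, then for $\sigma\ge16$ we have $1-u(x+\half)^2\ge1/\ell-2/\sigma\ge1/(2\ell)$. In that case $\sigma\pi_r(x)\le2\ell$, by Lemma \ref{lem:fringes}(a). Taking $\ell=\lfloor\sqrt y\rfloor$, we conclude that
\[ \Pr[\sigma\pi_r(x)>y]=O(y^{-1/4}) \]
for $4\le y\le\sigma$. For $y>\sigma$ this probability is zero. So $\ln^+(\sigma\pi_r(x))$ has a uniformly exponential tail, and its second moment is bounded. \qed


\end{document}
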